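\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cat}{{}^{\frown}}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Level sets and the Bourgain $\ell^1$-index of mixed Tsirelson spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X=T(\cF_0,(\theta_n,\cF_n)_{n=1}^\infty)$ be a mixed Tsirelson space built
from regular families. We give a short proof of Leung and Tang's computation of
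the Bourgain $\ell^1$-index of $X$, including their criterion in the critical case
and its converse for standard Schreier families. The main step is to show that the
terms of a normalized block sequence on which a norming functional exceeds $\eps$
are indexed by a set from one fixed family of small index. A transfinite form of
Pt\'ak's lemma, also proved here, turns this into a bound for $\ell^1$-trees.
\end{abstract}
\maketitle

\section{Introduction}

A nonempty family of finite subsets of $\N$ is \emph{regular} if it is compact in
$2^{\N}$, closed under taking subsets (\emph{hereditary}), and closed under moving
the points of a set to the right (\emph{spreading}). We write $E<F$ for
$\max E<\min F$, with $\max\emptyset=0$ and $\min\emptyset=\infty$. Nonempty sets
$E_1<\dots<E_d$ are \emph{$\cF$-admissible} if their minima form a member of $\cF$.
A sequence of vectors is $\cF$-admissible if its sequence of supports is. Fix
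regular families $\cF_0,\cF_1,\dots$, with every singleton in $\cF_0$, and numbers
$1>\theta_1\ge\theta_2\ge\dots>0$ tending to $0$. The \emph{mixed Tsirelson space}
$X=T(\cF_0,(\theta_n,\cF_n)_{n=1}^\infty)$ is obtained by completing $c_{00}$ in the
norm that satisfies
\begin{equation}\label{norm}
\|x\|=\max\Bigl\{\sup_{F\in\cF_0}\|Fx\|_{\ell^1},\
\sup\theta_n\sum_{j=1}^d\|E_jx\|\Bigr\}.
\end{equation}
Here $Ex$ is the restriction of $x$ to $E$, and the second supremum runs over
$n\ge1$ and all $\cF_n$-admissible $(E_j)_{j=1}^d$.

Leung and Tang \cite{LT} computed the block $\ell^1$-index $I_b(X)$, continuing work
in \cite{JO} and \cite{LT1}. Our purpose is to give a simpler proof of their result.
It has three parts, Theorems 14, 16 and 26 of \cite{LT}, which appear below as
Theorems \ref{main}, \ref{upper} and \ref{schreier}. We also derive their answer to
Question 1 of \cite{JO} (Corollary \ref{values}). Their comparison theorem for block
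sequences and their examples showing that Theorem \ref{upper} has no general
converse are not needed, and we do not reprove them.

The upper bound in \cite{LT} is obtained by renorming $X$, dominating block
sequences by basis vectors of auxiliary mixed Tsirelson spaces, and then applying
Gasparis's dichotomy \cite{G} and the averages of \cite{OTW}. The lower bound in the
critical case uses a compactness argument to assemble finite sequences into trees.
We use none of these steps. In \S2 we record only \emph{which} terms of a block
sequence a functional is large on, and estimate this set by induction. In \S3 one
averaging lemma converts that estimate into the upper bound. The same lemma gives
the trees of \S4 directly. The converse in \S5 is a second application of \S2.

Several ideas are borrowed. Replacing a block by the last point of its support, and
treating separately the blocks that are cut by an admissible sequence, belongs to
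the line of argument in \cite{CJT,Be,LT1,LT}. Our redundancy condition is adapted
from the hypothesis of \cite[Proposition 3]{LT}, and Lemmas \ref{calculus}(3),
\ref{flat} and \ref{standard}(1) correspond to Proposition 1 and Lemmas 18 and 25
there. Lemma \ref{ptak} is a version for trees of known transfinite forms of
Pt\'ak's lemma \cite{P}; see \cite{AMT,OTW,LAT}. Lemma \ref{stack} stacks trees in
the manner of \cite{JO}. The closest later work we know concerns the Szlenk index.
Causey \cite{C1} treats mixed Tsirelson spaces by building on \cite{LT}. The
strategy of estimating an index on a norming set and then passing to convex
combinations comes from the convex hull theorems of \cite{LPR,C2}, and \cite{C2}
uses it to describe all values of the $\ell^1$-index. We do not use those theorems.

We now fix the notation. Let $W$ be the smallest subset of $c_{00}$ that contains
the indicators $1_F$, $F\in\cF_0$, and contains $\theta_n(f_1+\dots+f_d)$ whenever
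$n\ge1$ and $(f_j)$ is an $\cF_n$-admissible sequence in $W$. These elements are said
to have \emph{type} $0$ and \emph{type} $n$, respectively. All their coordinates lie
in $[0,1]$. Since $W$ is closed under restrictions, \eqref{norm} gives the usual
formula
\[
\|x\|=\sup_{f\in W}f(|x|),
\]
where $f$ acts by the inner product.

A \emph{tree} is a nonempty set of finite sequences, its \emph{nodes}, that is closed
under initial segments. In particular it contains the empty sequence. Let
$T^{(\beta)}$ be the result of deleting the maximal nodes $\beta$ times, with
intersections at limit stages. The \emph{order} $o(T)$ is the largest $\beta$ with
$\emptyset\in T^{(\beta)}$, or $\infty$ if $T$ has an infinite branch. For $s\in T$
put $T/s=\{t:s\cat t\in T\}$. We use freely the following standard consequences of
the definition:
\begin{gather*}
s\in T^{(\beta+\delta)}\iff o(T^{(\beta)}/s)\ge\delta\qquad(s\in T^{(\beta)}),\\
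o(T)=\sup_{\emptyset\ne s\in T}\bigl(o(T/s)+1\bigr),\qquad
o(S\cup T)=o(S)\vee o(T).
\end{gather*}
Finite sets are identified with increasing sequences, so a hereditary family is a
tree. It is compact exactly when its order is not $\infty$. If $\cF$ is regular, the
nonempty $\cF^{(\beta)}$ are regular and are the Cantor--Bendixson derivatives of
$\cF$. Thus $o(\cF)$ is the index denoted $\iota(\cF)$ in \cite{LT}.

For regular $\cM$ and $\cN$, let $\cM[\cN]$ consist of the unions of $\cM$-admissible
sequences of members of $\cN$. This operation is associative. Let $\cN^+$ consist of
$\emptyset$ and the sets $F$ with $F\setminus\{\min F\}\in\cN$.

\begin{lemma}\label{calculus}
Let $\cM,\cN,\cG_m$ be regular. The families below are regular, and
\begin{enumerate}
\item $o(\cN^+)\le o(\cN)+1$;
\item $o(\cM[\cN])\le o(\cN)\cdot o(\cM)$;
\item if $o(\cG_m)\le\beta$ for all $m$ and $c_m\to\infty$, then
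$\cG=\bigcup_m\{G\in\cG_m:\min G>c_m\}$ has order at most $\beta$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three are hereditary and spreading, so it is enough to bound the orders. For
(1), note that $\cN^+/\{i\}\subseteq\cN$. For (3), if $\emptyset\ne G\in\cG$, then
$\cG/G$ lies in a finite union of trees $\cG_m/G$, each of order less than $\beta$.

Part (2) is known \cite[Proposition 10]{LT1}; here is the argument. Cut a nonempty
$F\in\cM[\cN]$ into $F_1<\dots<F_d$, each time taking the longest initial segment
that lies in $\cN$. By heredity, $F_j$ starts no earlier than the $j$th piece of any
other decomposition into members of $\cN$. Hence $A=\{\min F_j:j\le d\}\in\cM$. The
ordinal $o(\cN)\cdot o(\cM/A)+o(\cN/F_d)$ is less than $o(\cN)\cdot o(\cM)$ and
strictly decreases when a point is appended to $F$.
\end{proof}

The Schreier families \cite{AA} are $\cS_0=\{F:|F|\le1\}$,
$\cS_1=\{F:|F|\le\min F\}$, $\cS_{\beta+1}=\cS_1[\cS_\beta]$, and, for a countable limit
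ordinal $\beta$ with a chosen sequence $\hat\beta_n\uparrow\beta$,
\[
\cS_\beta=\{F:F\in\cS_{\hat\beta_n}\text{ for some }n\le\min F\}.
\]
They are regular, and $o(\cS_\beta)=\omega^\beta$ \cite[Proposition 4.10]{AA}. For an
ordinal $\eta\ge1$, let $\ell(\eta)$ be the largest $\gamma$ with
$\omega^\gamma\le\eta$. Then $\ell(\eta\eta')=\ell(\eta)+\ell(\eta')$ and
$\eta\cdot\omega=\omega^{\ell(\eta)+1}$. Finally, put
\[
\alpha_n=o(\cF_n),\qquad\alpha=\sup_{n\ge1}\alpha_n,\qquad
\Lambda=\sup_{n\ge1}\alpha_n^\omega.
\]
We assume that every $\alpha_n\ge1$ and that $\alpha\ge2$. This is weaker than the
standing assumptions of \cite{LT}.

\section{An estimate on level sets}

Let $(x_k)_{k=1}^p$ be a normalized block sequence in $X$, and put
$i_k=\max\supp x_k$. For $0\le g\in c_{00}$ and $t>0$, define the \emph{level set}
\[
L(g,t)=\{i_k:g(|x_k|)>t\}.
\]
It is empty if $g\in W$ and $t\ge1$.

\begin{lemma}\label{split}
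Let $\cG,\cH$ be regular, and let $g$ be the sum of a $\cG$-admissible sequence
$(g_j)_{j=1}^d$ of nonnegative vectors. If $L(g_j,t)\in\cH$ for every $j$, then
$L(g,t)\in\cG[\cH^+]$. In particular, $L(g,1)\in\cG$ if every $g_j$ is in $W$.
\end{lemma}

\begin{proof}
Put $u_j=\min\supp g_j$ and $u_{d+1}=\infty$. The sets
$L_j=L(g,t)\cap[u_j,u_{j+1})$ cover $L(g,t)$. The nonempty ones are $\cG$-admissible,
because $\cG$ is hereditary and spreading. If $i_k\in L_j$ is not the first point of
$L_j$, then $\supp x_k\subseteq[u_j,u_{j+1})$, so $g(|x_k|)=g_j(|x_k|)$ and
$i_k\in L(g_j,t)$. Hence $L_j\in\cH^+$. For the last assertion take
$\cH=\{\emptyset\}$, so that $\cG[\cH^+]=\cG[\cS_0]=\cG$.
\end{proof}

Call $m\ge1$ \emph{$(\eps,\beta)$-redundant} if there is a regular family $\cG_m$ of
order at most $\beta$ such that each $f\in W$ of type $m$ satisfies
\[
f\le\eps(g_1+\dots+g_d)
\]
coordinatewise, for some $\cG_m$-admissible sequence $(g_j)$ in $W$. For example, if
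$\theta_m\le\eps$, then $m$ is $(\eps,\alpha)$-redundant, with $\cG_m=\cF_m$.

\begin{proposition}\label{level}
Let $\eps>0$, and suppose that all large $m$ are $(\eps,\beta)$-redundant. There is
a regular family $\cH\supseteq\cS_0$ with
$o(\cH)\cdot\omega\le(\alpha_0\vee\beta)\cdot\Lambda$ such that $L(f,\eps)\in\cH$ for
every $f\in W$ and every normalized block sequence.
\end{proposition}

\begin{proof}
Choose $N$ so that all $m>N$ are redundant and $\cM=\cF_1\cup\dots\cup\cF_N$ has
order $a\ge2$. Put
\[
\cH_0=\cF_0\cup\bigcup_{m>N}\{G\in\cG_m:\min G>\eps/\theta_m\},\qquad
\cH_{r+1}=\cH_0\cup\cM[\cH_r^+].
\]
By Lemma \ref{calculus} and induction, $\cH_r$ is regular and
$o(\cH_r)\le(\alpha_0\vee\beta)\cdot a^{2r}$. Therefore
$o(\cH_r)\cdot\omega\le(\alpha_0\vee\beta)\cdot a^\omega\le(\alpha_0\vee\beta)\cdot\Lambda$.
We show by induction on $r$ that
\begin{equation}\label{claim}
L(f,t)\in\cH_r\quad\text{whenever }f\in W\text{ and }t\ge\max\{\eps,\theta_1^r\}.
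\end{equation}
For $r=0$ the set is empty. Assume \eqref{claim} for $r$, and let
$t\ge\max\{\eps,\theta_1^{r+1}\}$.

If $f=1_F$ has type $0$, then $\supp x_k$ meets $F$ whenever $i_k\in L(f,t)$. So
$L(f,t)$ arises from a subset of $F$ by moving points to the right, and lies in
$\cF_0$.

If $f$ has type $m>N$, then $L(f,t)\subseteq L(\sum g_j,1)\in\cG_m$ by redundancy and
Lemma \ref{split}. Also $f(|x_k|)\le\theta_m\|x_k\|_{\ell^1}\le\theta_mi_k$, so
$\min L(f,t)>\eps/\theta_m$. Thus $L(f,t)\in\cH_0$.

If $f=\theta_n\sum f_j$ has type $n$ with $1\le n\le N$, then
$L(f_j,t/\theta_n)\in\cH_r$ for every $j$, by the inductive hypothesis. Lemma
\ref{split} gives $L(f,t)=L(\sum f_j,t/\theta_n)\in\cM[\cH_r^+]$.

This proves \eqref{claim}. Take $\cH=\cH_r$ with $\theta_1^r\le\eps$.
\end{proof}

\section{Bounds on the index}

A \emph{block tree} is a tree whose nodes are block sequences in $c_{00}$. A tree of
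finite sets is regarded as a block tree by identifying $i$ with $e_i$. For $K\ge1$,
let $T_q(K)$ be the tree of all finite normalized block sequences $(x_k)$ in $X$,
supported in $[q,\infty)$, such that
\[
\Bigl\|\sum a_kx_k\Bigr\|\ge K^{-1}\sum|a_k|\quad\text{for all scalars }(a_k).
\]
The block $\ell^1$-index is given by $I_b(X,K)=o(T_1(K))$ and
$I_b(X)=\sup_KI_b(X,K)$. Bourgain's index $I(X)$ \cite{B} is defined in the same way
from arbitrary normalized sequences. By \cite[Corollary 5.13]{JO}, $I(X)=I_b(X)$
whenever $I_b(X)\ge\omega^\omega$. We need this fact only for statements about
$I(X)$.

We begin with lower bounds, for which it is convenient to use
$J(K)=\min_qo(T_q(K))\le I_b(X,K)$.

\begin{lemma}\label{stack}
Let $\beta$ be an ordinal and $n\ge1$.
\begin{enumerate}
\item $J(1)\ge\alpha_0$.
\item If $J(K)\ge\beta$, then $J(K/\theta_n)\ge\beta\cdot\alpha_n$.
\item If $I_b(X,K)\ge\beta$ and $\beta$ is a limit ordinal, then $J(K)\ge\beta$.
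\end{enumerate}
\end{lemma}

\begin{proof}
(1) The tree $T_q(1)$ contains the translate of $\cF_0$ by $q$.

(2) Fix $q$ and put $U=T_q(K/\theta_n)$. Consider a block sequence
$s=s_1\cat\cdots\cat s_d$, $d\ge0$, made of nonempty nodes of $T_q(K)$. Let $F$ be the
set of the $d$ points at which the supports of $s_1,\dots,s_d$ begin. We claim that
\[
F\in\cF_n^{(\delta)}\ \Longrightarrow\ s\in U^{(\beta\cdot\delta)}.
\]
For $\delta=0$ this follows from \eqref{norm}, and limit steps are immediate. If
$F\in\cF_n^{(\delta+1)}$, then $F\cup\{i\}\in\cF_n^{(\delta)}$ for all large $i$. By the
inductive hypothesis, $T_{q'}(K)\subseteq U^{(\beta\cdot\delta)}/s$ for large $q'$, so
$s\in U^{(\beta\cdot\delta+\beta)}$. Now take $d=0$ and $\delta=\alpha_n$.

(3) Let $\delta<\beta$ and $q\in\N$. Since $\delta+q<\beta$, the tree
$T_1(K)^{(\delta)}$ has a node $s$ of length $q$. Then $T_1(K)/s$ has order at least
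$\delta$ and is contained in $T_q(K)$.
\end{proof}

The next lemma supplies all the averages that we need. For a block sequence
$s=(x_k)$, write $M(s)$ for the set of the points $\max\supp x_k$.

\begin{lemma}\label{ptak}
Let $T$ be a block tree and $\cH$ a tree of finite sets, with
$o(\cH)<\omega^\gamma\le o(T)$. For every $\eps>0$ there are $s\in T$ and a
probability measure $\mu$ on $M(s)$ such that $\mu(H)\le\eps$ for all $H\in\cH$.
\end{lemma}

\begin{proof}
We use induction on $\gamma$. If $\gamma=0$, then $\cH=\{\emptyset\}$ and any nonempty
node will do. If $\gamma$ is a limit ordinal, the hypothesis already holds for a
smaller exponent.

Let $\gamma=\beta+1$ and $\lambda=\omega^\beta$. For $A\in\cH$, let $r(A)$ be the
largest integer $r$ with $A\in\cH^{(\lambda r)}$. This number cannot increase when $A$
is extended, and the tree
\[
\cH_A=\cH^{(\lambda r(A))}/A=\{B>A:A\cup B\in\cH,\ r(A\cup B)=r(A)\}
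\]
has order less than $\lambda$. Fix an integer $N>2r(\emptyset)/\eps$. We choose
successively longer nodes $s_i\in T^{(\lambda(N-i))}$, $0\le i\le N$, starting from
$s_0=\emptyset$, and write $q_i=\max M(s_i)$.

Given $s_{i-1}$, the tree $T^{(\lambda(N-i))}/s_{i-1}$ has order at least $\lambda$.
The union of the finitely many trees $\cH_A$ with $A\in\cH$ and
$A\subseteq[1,q_{i-1}]$ has order less than $\lambda$. The inductive hypothesis
therefore gives an extension $s_i\in T^{(\lambda(N-i))}$ of $s_{i-1}$ and a
probability measure $\mu_i$ on $M(s_i)\cap(q_{i-1},q_i]$ that is at most $\eps/2$ on
every member of this union.

Put $s=s_N$ and $\mu=N^{-1}\sum_{i=1}^N\mu_i$. For $H\in\cH$ let
$A_i=H\cap[1,q_i]$. There are at most $r(\emptyset)$ indices $i$ with
$r(A_i)<r(A_{i-1})$. For every other $i$ we have
$H\cap(q_{i-1},q_i]\in\cH_{A_{i-1}}$, and so $\mu_i(H)\le\eps/2$. Hence
$\mu(H)\le r(\emptyset)/N+\eps/2\le\eps$.
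\end{proof}

\begin{proposition}\label{bound}
If all large $m$ are $(\eps,\beta)$-redundant and $K<1/(2\eps)$, then
$I_b(X,K)<(\alpha_0\vee\beta)\cdot\Lambda$.
\end{proposition}

\begin{proof}
Suppose not, and take $\cH$ from Proposition \ref{level}. Then
$o(T_1(K))\ge o(\cH)\cdot\omega$, which is a power of $\omega$ larger than $o(\cH)$.
Lemma \ref{ptak} gives $(x_k)\in T_1(K)$ and a probability measure $\mu$ on the points
$i_k=\max\supp x_k$ that is at most $\eps$ on each member of $\cH$. Put
$x=\sum\mu(\{i_k\})x_k$. For every $f\in W$,
\[
f(|x|)=\sum_k\mu(\{i_k\})f(|x_k|)\le\mu(L(f,\eps))+\eps\le2\eps.
\]
So $K^{-1}\le\|x\|\le2\eps$, a contradiction.
\end{proof}

We say that $X$ is \emph{critical} if $\alpha=\omega^{\omega^\xi}$ for some $\xi$ and
$\alpha_n<\alpha$ for all $n\ge0$.

\begin{theorem}\label{main}
\mbox{}
\begin{enumerate}
\item $\alpha_0\cdot\Lambda\le I_b(X)\le(\alpha_0\vee\alpha)\cdot\Lambda$.
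\item If $\alpha_0\ge\alpha$, then $I_b(X)=\alpha_0\cdot\Lambda$.
\item If $\alpha_0<\alpha$ and $X$ is not critical, then $I_b(X)=\alpha^\omega$.
\item If $X$ is critical, then $I_b(X)=\alpha^2$ if $I_b(X,K)\ge\alpha$ for some $K$,
and $I_b(X)=\alpha$ otherwise.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma \ref{stack} gives $J(\theta_n^{-r})\ge\alpha_0\cdot\alpha_n^r$ for all $n,r$,
which is the lower bound in (1). For each $\eps>0$, all large $m$ are
$(\eps,\alpha)$-redundant, so Proposition \ref{bound} gives the upper bound. Part (2)
follows.

In (3) we have $\alpha\le\alpha_n^2$ for some $n\ge1$. This is clear if the supremum
$\alpha$ is attained. If it is not, then $\alpha$ is infinite and not of the form
$\omega^{\omega^\xi}$, so the ordinals below $\alpha$ are not closed under
multiplication. In both cases $\Lambda=\alpha^\omega=\alpha\cdot\Lambda$, and (1)
applies.

In (4) the ordinals below $\alpha$ are closed under multiplication. Hence
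$\Lambda=\alpha$, and (1) reads $\alpha\le I_b(X)\le\alpha^2$. If $I_b(X,K)<\alpha$ for
all $K$, then $I_b(X)=\alpha$. If $I_b(X,K)\ge\alpha$, then Lemma \ref{stack} gives
$J(K/\theta_n)\ge\alpha\cdot\alpha_n$ for all $n$, so $I_b(X)=\alpha^2$.
\end{proof}

Part (3) combines cases 3 and 4 of \cite[Theorem 14]{LT}.

\begin{corollary}\label{values}
Let $\eta<\omega_1$, and suppose that $\eta\ne\omega^\xi$ for every limit ordinal
$\xi$. Then $I(Y)=\omega^\eta$ for some Banach space $Y$.
\end{corollary}

\begin{proof}
For $\eta=0$ take $Y=\mathbb{R}$. For the other finite $\eta$ the assertion predates
\cite{LT}, and as in that paper we quote it from \cite[Corollary 14]{LT1}.

Let $\eta$ be infinite. By the Cantor normal form, $\eta=\eta'+\omega^\zeta$ with
$\eta'=0$ or $\eta'\ge\omega^\zeta$. Take $\cF_0=\cS_{\eta'}$ and any weights. For
$n\ge1$, let $\cF_n$ be $\{F:|F|\le2\}$ if $\zeta=0$, be $\cS_{\omega^{\zeta-1}}$ if
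$\zeta$ is a successor, and be $\cS_{\omega^{\zeta_n}}$ with $\zeta_n\uparrow\zeta$ if
$\zeta$ is a limit. In each case $\Lambda=\omega^{\omega^\zeta}$. If $\eta'\ne0$, then
$\alpha_0\ge\Lambda\ge\alpha$, and Theorem \ref{main}(2) gives $I_b(X)=\omega^\eta$. If
$\eta'=0$, then $\zeta$ is a successor, and Theorem \ref{main}(3) gives the same
value. Since $\eta\ge\omega$, we have $I(X)=I_b(X)$.
\end{proof}

\section{Reaching the upper bound}

In this section $X$ is critical, with $\alpha=\omega^{\omega^\xi}$ and $\xi>0$. For a
tuple $\bn=(n_1,\dots,n_k)$ of positive integers, $k\ge0$, put
$\theta_{\bn}=\theta_{n_1}\cdots\theta_{n_k}$. The set
$P(\eps,m)=\{\bn:\eps\theta_{\bn}>\theta_m\}$ is finite. Following \cite{LT}, define
\[
\gamma(\eps,m)=\max\{\ell(\alpha_0\alpha_{n_k}\cdots\alpha_{n_1}):\bn\in P(\eps,m)\},
\]
with $\max\emptyset=0$, and consider the condition
\[
(\dagger)\qquad\exists\,\eps>0\ \ \forall\,\beta<\omega^\xi\ \ \exists\,m:\quad
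\gamma(\eps,m)+2+\beta<\ell(\alpha_m).
\]
Increasing $\beta$ forces $m$ to be large. So in $(\dagger)$ we may require
$\theta_m<\eps\theta_1$. For such $m$ the set $P(\eps,m)$ is nonempty, and
$\gamma(\eps,m)$ is the same whether or not the empty tuple is allowed.

\begin{theorem}\label{upper}
Condition $(\dagger)$ implies that $I_b(X)=\omega^{\omega^\xi\cdot2}$.
\end{theorem}

We first note the case in which the condition is automatic.

\begin{corollary}
When $\xi$ is a limit ordinal, $(\dagger)$ holds, and hence
$I_b(X)=\omega^{\omega^\xi\cdot2}$.
\end{corollary}

\begin{proof}
Given $\beta<\omega^\xi$, choose $0<\zeta<\xi$ with $\beta,\ell(\alpha_0)<\omega^\zeta$.
Let $m$ be the least index with $\ell(\alpha_m)\ge\omega^\zeta$. Tuples in $P(1,m)$
have all their entries below $m$. So $\gamma(1,m)+2+\beta$ is a finite sum of
ordinals less than $\omega^\zeta$, and is itself less than
$\omega^\zeta\le\ell(\alpha_m)$.
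\end{proof}

A \emph{probability vector} is a nonnegative $x\in c_{00}$ with $\|x\|_{\ell^1}=1$.

\begin{lemma}\label{flat}
Let $\theta_m<\eps\theta_1$. Every hereditary family of order at least
$\omega^{\gamma(\eps,m)+1}$ contains the support of a probability vector $x$ with
$\|x\|\le(1+1/\eps)\theta_m$.
\end{lemma}

\begin{proof}
Put $\cE(\emptyset)=\cF_0$ and $\cE(n,\bn)=\cF_n[\cE(\bn)]$. Every $f\in W$ has the form
\[
f=\sum_{\bn}\theta_{\bn}1_{E_{\bn}},\qquad
E_{\bn}\in\cE(\bn)\text{ pairwise disjoint}.
\]
Indeed, this is clear for type $0$. For $f=\theta_n\sum f_j$, take $E_{(n,\bn)}$ to be
the union of the sets $E_{\bn}$ belonging to the $f_j$.

Write $P=P(\eps,m)$. By Lemma \ref{calculus}(2), the family
$\bigcup_{\bn\in P}\cE(\bn)$ has order less than $\omega^{\gamma(\eps,m)+1}$. Lemma
\ref{ptak} gives a probability vector $x$, with support in the given family, whose
mass on each member of this union is at most $\theta_m/|P|$. The tuples in $P$
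contribute at most $\theta_m$ to $f(x)$. The others have
$\theta_{\bn}\le\theta_m/\eps$, so together they contribute at most $\theta_m/\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Take $\eps$ from $(\dagger)$ and put $K=1+1/\eps$. By Theorem \ref{main}(4), it is
enough to show that $I_b(X,K)\ge\omega^\beta$ for each $\beta<\omega^\xi$. Choose $m$
for $\beta$ as in $(\dagger)$, with $\theta_m<\eps\theta_1$, and put
$\lambda=\omega^{\gamma(\eps,m)+1}$. Then $\alpha_m\ge\lambda\cdot\omega^\beta$.

Consider a block sequence $(x_k)_{k=1}^p$, $p\ge0$, of probability vectors with
$\|x_k\|\le K\theta_m$. Let $F$ be the union of their supports and let
$s=(x_k/\|x_k\|)_{k=1}^p$. We claim that
\[
F\in\cF_m^{(\lambda\cdot\delta)}\ \Longrightarrow\ s\in T_1(K)^{(\delta)}.
\]
For $\delta=0$, splitting $F$ into singletons in \eqref{norm} gives
\[
\Bigl\|\sum a_k\frac{x_k}{\|x_k\|}\Bigr\|\ge\theta_m\sum\frac{|a_k|}{\|x_k\|}
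\ge K^{-1}\sum|a_k|.
\]
Limit steps are immediate. If $F\in\cF_m^{(\lambda\cdot\delta+\lambda)}$, then
$\cF_m^{(\lambda\cdot\delta)}/F$ is hereditary and has order at least $\lambda$. Lemma
\ref{flat} provides a next vector $x_{p+1}$ with support in this family. By the
inductive hypothesis, $s$ has a proper extension in $T_1(K)^{(\delta)}$, so
$s\in T_1(K)^{(\delta+1)}$. This proves the claim. Apply it with $p=0$ and
$\delta=\omega^\beta$.
\end{proof}

\section{The standard Schreier families}

We now make the standard choice of approximating sequences, as in \cite{LT}. For each
countable limit ordinal $\zeta$, fix $\zeta_n\uparrow\zeta$. Write a limit ordinal
$\beta$ as $\beta'+\omega^\zeta$ by splitting off one copy of the last power in its
Cantor normal form. Then $\hat\beta_n$ is $\beta'+\omega^{\zeta-1}\cdot n$ if $\zeta$ is a
successor, and $\beta'+\omega^{\zeta_n}$ if $\zeta$ is a limit.

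Let $\xi$ be a countable successor ordinal and put $\lambda=\omega^{\xi-1}$. For
$\delta<\omega^\xi=\lambda\omega$, let $\lfloor\delta\rfloor$ be the largest integer $r$
with $\lambda r\le\delta$. Since $\lambda$ is a power of $\omega$, we have
$\lfloor\delta+\delta'\rfloor=\lfloor\delta\rfloor+\lfloor\delta'\rfloor$.

\begin{lemma}\label{standard}
Let $\delta\le\delta'<\omega^\xi$ and let $r\ge0$ be an integer.
\begin{enumerate}
\item $\cS_\delta[\cS_{\lambda r}]=\cS_{\lambda r+\delta}$. In particular,
$\cS_{\lambda\lfloor\delta\rfloor}\subseteq\cS_\delta$.
\item For some $q$, every $F\in\cS_\delta$ with $\min F>q$ belongs to $\cS_{\delta'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Use induction on $\delta$. The case $\delta=0$ is trivial, and the successor step
is associativity. For a limit $\delta$, the standard sequence for $\lambda r+\delta$ is
$(\lambda r+\hat\delta_n)_n$, and the union of an admissible sequence has the same
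minimum as its set of minima. So the identity for $\delta$ follows from those for the
$\hat\delta_n$. For the inclusion, write
$\delta=\lambda\lfloor\delta\rfloor+\delta_0$ and use $\cS_0\subseteq\cS_{\delta_0}$.

(2) This well-known fact \cite[Proposition 3.2(a)]{OTW} follows by induction on
$\delta'$. At successors use $\cS_\beta\subseteq\cS_{\beta+1}$. At a limit
$\delta'>\delta$, pass to a term of its approximating sequence that exceeds $\delta$.
\end{proof}

\begin{theorem}\label{schreier}
Let $\xi$ be a countable successor ordinal and $\alpha_0<\omega^{\omega^\xi}$. For
$n\ge1$ let $\cF_n$ be the standard Schreier family $\cS_{\beta_n}$, where
$\beta_n<\omega^\xi=\sup_m\beta_m$. Then $I_b(X)=\omega^{\omega^\xi\cdot2}$ if
$(\dagger)$ holds, and $I_b(X)=\omega^{\omega^\xi}$ if it fails.
\end{theorem}

\begin{proof}
The space is critical, with $\ell(\alpha_n)=\beta_n$ for $n\ge1$, so the first
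assertion is Theorem \ref{upper}. Suppose that $(\dagger)$ fails, and fix $\eps>0$.
There is $\beta<\omega^\xi$ such that $\beta_m\le\gamma(\eps,m)+2+\beta$ for all $m$. Put
$R=\lfloor\ell(\alpha_0)\rfloor+\lfloor2+\beta\rfloor+1$. We show that every $m$ with
$\theta_m<\eps\theta_1$ is $(\eps,\omega^{\lambda R}\cdot2)$-redundant.

Choose $\bn=(n_1,\dots,n_k)\in P(\eps,m)$ with
$\gamma(\eps,m)=\ell(\alpha_0)+\beta_{n_k}+\dots+\beta_{n_1}$, and put
$r=\sum_i\lfloor\beta_{n_i}\rfloor$. By Lemma \ref{standard}(1),
$\cS_{\lambda r}\subseteq\cF_{n_1}[\cF_{n_2}[\cdots[\cF_{n_k}]\cdots]]$, where the right
side means $\cS_0$ if $k=0$. Applying the definition of $W$ repeatedly, we get
\begin{equation}\label{group}
\theta_{\bn}\sum h_i\in W\quad\text{for every $\cS_{\lambda r}$-admissible }(h_i)
\text{ in }W.
\end{equation}
Moreover, $\lfloor\beta_m\rfloor<r+R$, so $\beta_m<\lambda r+\lambda R$. By Lemma
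\ref{standard} there is $q$ such that every $F\in\cF_m$ with $\min F>q$ lies in
$\cS_{\lambda R}[\cS_{\lambda r}]$.

Let $f=\theta_m\sum f_i$ have type $m$. At most $q$ of the $f_i$ have support beginning
in $[1,q]$; put each of these in a group by itself. The rest fall into consecutive
$\cS_{\lambda r}$-admissible groups whose sums are $\cS_{\lambda R}$-admissible. Let $g_j$
be $\theta_{\bn}$ times the sum of the $j$th group. Then $g_j\in W$ by \eqref{group},
and $f\le\eps\sum g_j$ because $\theta_m<\eps\theta_{\bn}$. The sequence $(g_j)$ is
$\cG_m$-admissible, where $\cG_m$ is obtained from $\cS_{\lambda R}$ by applying the
operation $\cN\mapsto\cN^+$ a total of $q$ times. Since
$o(\cG_m)\le\omega^{\lambda R}+q\le\omega^{\lambda R}\cdot2$, redundancy follows.

For $K<1/(2\eps)$, Proposition \ref{bound} now gives
\[
I_b(X,K)<\bigl(\alpha_0\vee(\omega^{\lambda R}\cdot2)\bigr)\cdot\alpha=\alpha.
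\]
As $\eps$ was arbitrary, $I_b(X)=\alpha$ by Theorem \ref{main}(4).
\end{proof}

For the finite Schreier families this takes the following form, which is
\cite[Corollary 27]{LT}.

\begin{corollary}
Let $\alpha_0<\omega^\omega$, let $\cF_n=\cS_n$ for $n\ge1$, and assume that
$\theta_{m+n}\ge\theta_m\theta_n$ for all $m,n$. Then $I(X)$ equals
$\omega^{\omega\cdot2}$ or $\omega^\omega$ according as
$\lim_k\limsup_n\theta_{n+k}/\theta_n$ is positive or zero.
\end{corollary}

\begin{proof}
For large $m$ we have $\gamma(\eps,m)=\ell(\alpha_0)+\max\{n:\eps\theta_n>\theta_m\}$.
So $(\dagger)$ says that, for some $\eps>0$ and every $k$, the inequality
$\theta_m\ge\eps\theta_{m-k}$ holds for infinitely many $m$. Apply Theorem
\ref{schreier} with $\xi=1$.
\end{proof}

\end{document}
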